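\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tp}{{}^t}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\loc}{loc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainresult}{Main Result}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Differential operators and the Frobenius lift]{Differential operators and families on unitary groups of arbitrary signature, via the Frobenius lift}
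\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The operator $q\frac{d}{dq}$ multiplies the $n$-th coefficient of a modular form by $n$, so its powers satisfy the same congruences as the powers of an integer. Eischen, Fintzen, Mantovan, and Varma proved the corresponding congruences on unitary groups of arbitrary signature by means of Serre--Tate expansions, and used them to construct differential operators of $p$-adic weight. Graham, van Hoften, and Howe later recovered these operators from the action of a formal group on the Igusa tower.

We give a short proof that needs neither expansions nor a group action. The basic derivations $\theta$ of the Igusa tower and its Frobenius lift $\varphi$ satisfy $\theta\varphi=p\varphi\theta$. An elementary argument in the manner of Dwork deduces from this relation that the derivations commute and that the operators $\binom{\theta}{k}$ are integral. The congruences and the interpolation follow. We also recover the action on Serre--Tate expansions and the Eisenstein measure.
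\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}

\subsubsection{Congruences between powers of a derivation}
Suppose that $k\equiv k'\bmod p^m(p-1)$ and $k,k'>m$. Then $x^k\equiv x^{k'}\bmod p^{m+1}$ for every integer $x$, and so the $k$-th and $k'$-th powers of $q\frac{d}{dq}$ agree modulo $p^{m+1}$ on $p$-adic modular forms. Katz used the analogous fact for Hilbert modular forms to construct $p$-adic $L$-functions for CM fields \cite{Ka78}, and Eischen extended the operators and their action on $q$-expansions to unitary groups of signature $(a,a)$ \cite{Ei12}. In signature $(a,b)$ with $a\neq b$ the operators still exist, but there is no $q$-expansion from which to read off the congruences.

\subsubsection{Earlier approaches}
Two ways around this obstacle are in use. We recall them, together with an older circle of ideas on which our proof is based.

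\medskip
\noindent{\bf (1) Serre--Tate expansions.}
Eischen, Fintzen, Mantovan, and Varma \cite{EFMV} compute the operators in Serre--Tate coordinates, using Katz's determination of the Gauss--Manin connection in those coordinates \cite{Ka81}. They extend the operators to all $p$-adic forms by Hida's density theorem, whose hypothesis they check with Lan's compactifications. They then pass from local to global congruences by the expansion principle of \cite{CEFMV}. Eischen and Mantovan \cite{EM} adapted this method to the $\mu$-ordinary locus.

\medskip
\noindent{\bf (2) Formal group actions.}
Howe \cite{Ho} integrates $q\frac{d}{dq}$ to an action of $\widehat{\mathbb G}_m$ on the Igusa tower of the modular curve. He descends an action by quasi-isogenies from the Igusa formal scheme of Caraiani and Scholze, and computes its derivative by crystalline Dieudonn\'e theory. Related constructions appear in \cite[III.6]{Go} and \cite{LZZ}. Graham, van Hoften, and Howe \cite{GHH} generalize the construction to Shimura varieties of Hodge type. In the ordinary case, $p$-adic Fourier theory converts it into an action of a ring of continuous functions, which contains the operators of \cite{EFMV}. This is the work closest to ours.

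\medskip
\noindent{\bf (3) Frobenius lifts.}
The Dieudonn\'e--Dwork lemma proves that a power series is integral from its behavior under a Frobenius lift $\varphi$. Deligne \cite{De} used it to obtain canonical coordinates on a complete local ring from differential forms with $\varphi^*\eta=p\eta$. Lifts that admit a basis of such forms are \emph{ordinary} in the sense of Mochizuki \cite[Chapter III]{Mo}; see also \cite[Section 8]{AZ}.

\subsection{Main results and connections with prior work}

\subsubsection{Three main results}
Our purpose is a simpler proof of the first statement below, the main theorem of \cite{EFMV} (Theorem 5.2.6 and Corollary 5.2.8 there). The other two main results of that paper take little further work, and we include them. Let $V^N$ be the space of $p$-adic automorphic forms on a unitary group of any signature.

\begin{mainresult}[Theorems \ref{thm:classical} and \ref{thm:cong}, Corollary \ref{cor:padic}]\label{MR1}
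The differential operators that raise the weight by a symmetric weight $\kappa$ extend to an operator $\Theta^\kappa$ on $V^N$. If $\kappa\equiv\kappa'\bmod p^m(p-1)$, and the steps of $\kappa$ and $\kappa'$ exceed $m$ wherever they differ, then $\Theta^\kappa\equiv\Theta^{\kappa'}\bmod p^{m+1}$. These operators interpolate to operators $\Theta^\chi$ that raise the weight by a symmetric $p$-adic character $\chi$.
\end{mainresult}

\begin{mainresult}[Lemma \ref{lem:minors} and Theorem \ref{thm:ST}]\label{MR2}
On Serre--Tate expansions, $\Theta^\kappa$ multiplies $(1+t)^\alpha$ by an explicit product of minors of the matrix $\alpha$.
\end{mainresult}

\begin{mainresult}[Theorem \ref{thm:measure}]\label{MR3}
The derivatives of the Eisenstein series of \cite{Ei14}, restricted to unitary groups of arbitrary signature, are the moments of a $p$-adic measure.
\end{mainresult}

\subsubsection{Methods}
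The Kodaira--Spencer isomorphism gives a global basis of vector fields $\theta_l$ on the Igusa tower, and $\Theta^\kappa$ is a polynomial $P_\kappa(\theta)$ in them. So there is no extension problem. A one-line computation gives $\theta_l\varphi=p\varphi\theta_l$. The key step, Proposition \ref{prop:key}, deduces from this relation that the $\theta_l$ commute and that the operators $\binom{\theta_l}{k}$ have no denominators. By Mahler's theorem, $h(\theta)$ is then defined for every continuous function $h$, and each congruence between functions becomes a congruence between operators.

The proof of Main Result \ref{MR1} therefore imports only Mahler's theorem and the standard facts that go into the definition of the operators. In contrast with (1), it uses no Serre--Tate theory, density theorem, compactification, or expansion principle. In contrast with (2), it uses no larger Igusa variety, quasi-isogeny action, or Dieudonn\'e theory. These are replaced by the page of commutative algebra in Section \ref{sec:key}.

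The existence of $h(\theta)$ is not new: it is the ordinary case of \cite[Theorem A]{GHH} and its corollary, which hold much more generally. The use of a global basis of vector fields goes back to Katz \cite[Section 2.6]{Ka78}, and the role of minors is classical (see \cite[Section 12]{Sh}). Our contribution is to run Dwork's induction on the flow $(1+z)^{\theta}$ of the global ring of functions, instead of on a local coordinate.

\begin{rmk}
Main Result \ref{MR1} is proved under the hypotheses of \cite{EFMV}, with the same conclusions. Two points in the accompanying statements call for comment. The uniqueness clause of \cite[Theorem 5.1.3]{EFMV} rests on Hida's density theorem, which we do not reprove; we characterize $\Theta^\kappa$ in two other ways (Remark \ref{rmk:unique}). Our formula for the measure displays a normalizing factor that does not appear in \cite[Theorem 7.2.4]{EFMV} (Remark \ref{rmk:factor}).
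\end{rmk}

\subsection{Structure of the paper}
Sections \ref{sec:background} and \ref{sec:operators} define the forms and the operators, and record how Frobenius acts. Section \ref{sec:integrality} contains the integrality argument. Section \ref{sec:main} deduces Main Results \ref{MR1} and \ref{MR2}. Section \ref{sec:families} treats pullbacks and Main Result \ref{MR3}.

\subsection{Notation and conventions}
We keep the setting of \cite{EFMV}. Thus $K$ is the compositum of a totally real field $K^+$ and an imaginary quadratic field, $\Sigma$ is a CM type, and $p>n$ is a prime that splits completely in $K$. We fix a unitary PEL datum of rank $n$ over $K$, self-dual at $p$, with signature $(a_\tau,b_\tau)_{\tau\in\Sigma}$. We also fix a neat level that is hyperspecial at $p$. Put
\[
H=\prod_{\tau\in\Sigma}\GL_{a_\tau}\times\GL_{b_\tau},
\]
and write its elements as $g=(g^{\tau+},g^{\tau-})_\tau$. Let $B=TN$ be the upper triangular Borel subgroup, with $T$ diagonal and $N$ unipotent. Characters of $T$ are written multiplicatively and are also viewed as characters of $B$. Let $\W=W(\overline{\mathbb F}_p)$. A \emph{Frobenius lift} on a $\W$-algebra is a ring endomorphism that extends the Frobenius of $\W$ and is the $p$-th power map modulo $p$.

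\section{Background and setup}\label{sec:background}

\subsection{Weights and Schur functors}

\subsubsection{Schur modules}
Let $\mu$ be a partition of $d$ with at most $a$ parts. Label the factors of $(\Zp^a)^{\otimes d}$ by the boxes of its Young diagram, row by row. Let $c_\mu$ be the Young symmetrizer, which antisymmetrizes each column and then symmetrizes each row. Its image $\rho_\mu$ is a lattice in the irreducible representation of $\GL_a(\Q_p)$ of highest weight $\mu$ \cite[Sections 6.1 and 15.3]{FH}.

Let $\ell_\mu$ be the coefficient of $e_1^{\otimes\mu_1}\otimes\dots\otimes e_a^{\otimes\mu_a}$, divided by $\prod_i\mu_i!$. This tensor is fixed by the row group, whose order is $\prod_i\mu_i!$. Hence
\begin{equation}\label{eq:columns}
\ell_\mu\Bigl(c_\mu\bigotimes_{\text{boxes }x}v_x\Bigr)=\prod_{\text{columns }C}\det\bigl(\text{$i$-th coordinate of }v_x\bigr)_{1\le i\le |C|,\ x\in C}.
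\end{equation}
This is the functional $\tilde\ell_{\rm can}$ of \cite[Definition 2.4.2]{EFMV}. The formula shows that $\ell_\mu$ maps $\rho_\mu$ onto $\Zp$, and that $\ell_\mu(\tp b\,v)=\mu(b)\ell_\mu(v)$ for upper triangular $b$.

\begin{lem}\label{lem:cartan}
There is a unique equivariant map $\pi_{\mu,\mu'}:\rho_\mu\otimes\rho_{\mu'}\to\rho_{\mu+\mu'}$ such that $\ell_{\mu+\mu'}\circ\pi_{\mu,\mu'}=\ell_\mu\otimes\ell_{\mu'}$.
\end{lem}

\begin{proof}
By irreducibility, $v\mapsto(g\mapsto\ell_\mu(gv))$ embeds $\rho_\mu$ equivariantly in the functions on $\GL_a(\Q_p)$. In these terms, the conditions say that $\pi_{\mu,\mu'}$ is multiplication of functions. The columns of $\mu+\mu'$ are those of $\mu$ together with those of $\mu'$, so \eqref{eq:columns} shows that the product lies in $\rho_{\mu+\mu'}$.
\end{proof}

\subsubsection{Symmetric weights and minors}
A \emph{positive dominant weight} of $H$ is a tuple of partitions $\kappa=(\kappa^{\tau+},\kappa^{\tau-})_\tau$ with at most $a_\tau$ and $b_\tau$ parts respectively. Tensor products over the factors of $H$ define $\rho_\kappa$, $\ell_\kappa$, and $\pi_{w,\kappa}:\rho_w\otimes\rho_\kappa\to\rho_{w\kappa}$.

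The weight $\kappa$ is \emph{sum-symmetric} if, for each $\tau$, the partitions $\kappa^{\tau+}$ and $\kappa^{\tau-}$ have the same size $e_\tau$. Its \emph{depth} is then $e=\sum_\tau e_\tau$. It is \emph{symmetric} if $\kappa^{\tau+}=\kappa^{\tau-}$ as partitions for each $\tau$. A symmetric weight is determined by its \emph{steps}
\[
s_{\tau,i}(\kappa)=\kappa^{\tau+}_i-\kappa^{\tau+}_{i+1},\qquad (\tau,i)\in I:=\{(\tau,i):1\le i\le\min(a_\tau,b_\tau)\},
\]
where partitions are padded with zeros. The steps can be any nonnegative integers.

Let $M=\bigoplus_\tau\Zp^{a_\tau}\otimes\Zp^{b_\tau}$ be the space of tuples $X=(X^\tau)$ of $a_\tau\times b_\tau$ matrices. It has a standard basis $\epsilon_l$ and coordinates $X_l=X^\tau_{ij}$, indexed by $l=(\tau,i,j)$. The group $H$ acts by $(g\cdot X)^\tau=g^{\tau+}X^\tau\,\tp g^{\tau-}$. For $\kappa$ sum-symmetric, let $\pi_\kappa:M^{\otimes e}\to\rho_\kappa$ be the projection to the summand $\bigotimes_\tau(\Zp^{a_\tau}\otimes\Zp^{b_\tau})^{\otimes e_\tau}$, for a fixed ordering of $\Sigma$, followed by the Young symmetrizers. Define polynomials with integer coefficients by
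\[
P_\kappa(X)=\ell_\kappa\bigl(\pi_\kappa(X^{\otimes e})\bigr),\qquad
\Delta_{\tau,i}(X)=i!\,\det(X^\tau_{jk})_{1\le j,k\le i}.
\]
Since $\pi_\kappa$ is equivariant,
\begin{equation}\label{eq:highest}
P_\kappa(\tp b\cdot X)=\kappa(b)P_\kappa(X)\qquad(b\in B).
\end{equation}

\begin{lem}\label{lem:minors}
If $\kappa$ is symmetric, then $P_\kappa=\prod_{(\tau,i)\in I}\Delta_{\tau,i}^{s_{\tau,i}(\kappa)}$. For every other sum-symmetric weight, $P_\kappa=0$.
\end{lem}

\begin{proof}
Let $\kappa$ be symmetric. Expand $X^{\otimes e}$ in the standard basis and apply \eqref{eq:columns}. The two diagrams at each $\tau$ coincide, so the sum factors over their columns. There are $s_{\tau,i}(\kappa)$ columns of height $i$ at $\tau$, and each contributes
\[
\sum_{\sigma,\sigma'\in\mathfrak S_i}\sgn(\sigma\sigma')\prod_{j=1}^iX^\tau_{\sigma(j)\sigma'(j)}=\Delta_{\tau,i}(X).
\]
Now let $\kappa$ be sum-symmetric with $P_\kappa\ne0$. By Gaussian elimination, a generic $X$ is a translate under $\tp N$ of a tuple of diagonal matrices. So \eqref{eq:highest} shows that $P_\kappa$ contains a monomial in the variables $X^\tau_{ii}$ alone. This monomial has weight $\kappa$ under $T$, and therefore $\kappa$ is symmetric.
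\end{proof}

\subsection{The Igusa tower and $p$-adic automorphic forms}\label{sec:igusa}
Let $S$ be the $p$-adic completion of the ordinary locus of a connected component of the PEL moduli scheme over $\W$. It is smooth, separated, and quasi-compact. Let $A$ be the universal abelian scheme and $\lambda$ its prime-to-$p$ polarization. The action of $\cO_K$ splits the Hodge bundle as $\uo=\bigoplus_\tau\uo^{\tau+}\oplus\uo^{\tau-}$, with summands of ranks $a_\tau$ and $b_\tau$. Applying the Young symmetrizers of a positive dominant weight $w$ to these summands gives the automorphic bundle $\cE_w$.

The Igusa tower $\Ig\to S$ classifies $\cO_K$-linear isomorphisms $\iota:\cL\otimes\mu_{p^\infty}\to A[p^\infty]^\circ$, for a fixed $\cO_K\otimes\Zp$-module $\cL$ of the appropriate type. It is a limit of finite \'etale covers, with Galois group $H(\Zp)$ \cite[Section 8.1]{Hi04}. Write $\Ig_{k,m}$ for its $k$-th layer modulo $p^m$, and put
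\[
V=\varprojlim_m\varinjlim_kH^0(\Ig_{k,m},\cO).
\]
The space of \emph{$p$-adic automorphic forms} is $V^N=V^{N(\Zp)}$. We write $V^N[\chi]$ for the subspace on which $T(\Zp)$ acts by a character $\chi$.

The same construction over an affine open subset of $S$ gives a ring $R$, which we call a \emph{chart}. It is the $p$-adic completion of a union of finite \'etale algebras over the ring of that open subset. So $R$ has no $p$-torsion, and $\Omega^1_{(R/p^m)/\W}$ is the pullback of $\Omega^1_S$. For a finite affine cover of $S$, an element of $V$ is a compatible family of elements of the charts. Hence $V$ is $p$-adically complete and has no $p$-torsion, and divisibility by $p^m$ in $V$ can be checked on charts.

Fix bases of the $\cO_K$-eigenspaces of $\cL$. Through $\iota$, the invariant differential $dx/x$ of $\widehat{\mathbb G}_m$ gives a \emph{canonical basis} $(\omega_i^{\tau\pm})_i$ of each $\uo^{\tau\pm}$ over $\Ig$. We identify the Galois group with $H(\Zp)$ so that
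\begin{equation}\label{eq:galois}
\omega_k^{\tau\pm}=\sum_ig^{\tau\pm}_{ki}\;g(\omega_i^{\tau\pm}).
\end{equation}
In the canonical basis, a local section $f$ of $\cE_w$ on $S$ becomes a $\rho_w$-valued function $\mathbf f$ on $\Ig$ with $g(\mathbf f)=\rho_w(\tp g)\mathbf f$. Put $\Psi_w(f)=\ell_w(\mathbf f)$. On global sections this is the usual map $\Psi_w:H^0(S,\cE_w)\to V^N[w]$.

\section{Differential operators}\label{sec:operators}

\subsection{The Gauss--Manin connection and the Kodaira--Spencer morphism}
Let $\cH=H^1_{dR}(A/S)\supset\uo$. It carries the Gauss--Manin connection $\nabla$ and the pairing $\langle\,,\rangle$ defined by $\lambda$. Both are functorial and commute with base change. The Kodaira--Spencer morphism
\begin{equation}\label{eq:KS}
\uo^2:=\bigoplus_\tau\uo^{\tau+}\otimes\uo^{\tau-}\longrightarrow\Omega^1_S,\qquad x\otimes y\longmapsto\langle\nabla x,y\rangle,
\end{equation}
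is an isomorphism \cite[Proposition 2.3.5.2]{La}. So the forms
\[
\eta_l=\langle\nabla\omega_i^{\tau+},\omega_j^{\tau-}\rangle,\qquad l=(\tau,i,j),
\]
are a basis of the differentials on $\Ig$. Define $\W$-linear derivations $\theta_l$ of $V$, and of every chart, by
\[
df=\sum_l\theta_l(f)\,\eta_l.
\]
Substituting \eqref{eq:galois} into $d(gf)=g(df)$ and comparing coefficients gives
\begin{equation}\label{eq:conj}
g\,\theta^\tau_{ij}\,g^{-1}=\sum_{k,k'}g^{\tau+}_{ki}\,\theta^\tau_{kk'}\,g^{\tau-}_{k'j},\qquad\text{that is,}\qquad g\theta g^{-1}=\tp g\cdot\theta.
\end{equation}

\subsection{The Frobenius lift}
We recall the standard construction (compare \cite[Section 1.11]{Ka78}). Over a chart $R$, let $\xi:A\to A'=A/A[p]^\circ$ be the quotient map. Then $A'$ inherits an $\cO_K$-action and a prime-to-$p$ level structure. It has a polarization $\lambda'$ and an Igusa structure $\iota'$ determined by
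\[
\xi^\vee\lambda'\xi=p\lambda,\qquad \xi\circ\iota=\iota'\circ p.
\]
Modulo $p$, the map $\xi$ is the relative Frobenius, and $A'$ with all its structure is the pullback of $A$ by the absolute Frobenius. So $A'$ is classified by a Frobenius lift $\varphi$ of $R$, with $(A',\lambda',\iota')=\varphi^*(A,\lambda,\iota)$.

Let $\Phi=\xi^*\circ\varphi^*$, a $\varphi$-semilinear endomorphism of $\cH$ over $R$. Functoriality and the two displayed relations give
\begin{equation}\label{eq:Phi}
\nabla\Phi=(\Phi\otimes\varphi^*)\nabla,\qquad
\langle\Phi x,\Phi y\rangle=p\,\varphi\langle x,y\rangle,\qquad
\Phi\omega_i^{\tau\pm}=p\,\omega_i^{\tau\pm}.
\end{equation}
Dwork's unit root submodule $\underline U\subset\cH$ is a complement to $\uo$ that is stable under $\Phi$ \cite{Ka73}. Let $u:\cH\to\uo$ be the projection along $\underline U$. It commutes with $\Phi$, because $\Phi$ preserves both summands.

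\subsection{Definitions of the operators}
The map $D=(u\otimes1)\nabla$ is a connection on $\uo$ that respects the summands $\uo^{\tau\pm}$. By the Leibniz rule it induces connections on the bundles $\cE_w\otimes(\uo^2)^{\otimes j}$. Identifying $\Omega^1_S$ with $\uo^2$ by \eqref{eq:KS} and iterating, we get $D^e:\cE_w\to\cE_w\otimes(\uo^2)^{\otimes e}$. For $\kappa$ sum-symmetric of depth $e$, the operator of \cite[Sections 3.3 and 4.3]{EFMV} is
\[
D_w^\kappa=\pi_{w,\kappa}\circ(1\otimes\pi_\kappa)\circ D^e:\cE_w\longrightarrow\cE_{w\kappa}.
\]
The following well-known identities are all that we need from geometry.

\begin{lem}\label{lem:geom}
We have $\varphi^*\eta_l=p\,\eta_l$ for all $l$, and $D$ annihilates the canonical basis.
\end{lem}

\begin{proof}
Let $\omega,\omega'$ be members of the canonical basis. By \eqref{eq:Phi},
\[
p^2\langle\nabla\omega,\omega'\rangle=\langle\nabla\Phi\omega,\Phi\omega'\rangle=p\,\varphi^*\langle\nabla\omega,\omega'\rangle.
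\]
This proves the first claim. Next write $D\omega=\sum_{\omega'}\omega'\otimes\gamma_{\omega'}$. Since $u$ commutes with $\Phi$, we have $D\Phi\omega=(\Phi\otimes\varphi^*)D\omega$, which says that $\gamma_{\omega'}=\varphi^*\gamma_{\omega'}$. By the first claim, $\varphi^*$ is divisible by $p$ on differentials. So $\gamma_{\omega'}$ is divisible by every power of $p$, and is zero.
\end{proof}

\section{Integrality}\label{sec:integrality}

\subsection{Derivations and a Frobenius lift}\label{sec:key}
In this subsection, $R$ is any $p$-adically complete $\W$-algebra without $p$-torsion, and $\varphi$ is a Frobenius lift on $R$. We assume given finitely many $\eta_l\in\varprojlim_m\Omega^1_{(R/p^m)/\W}$ that form a basis of each $\Omega^1_{(R/p^m)/\W}$ and satisfy $\varphi^*\eta_l=p\eta_l$. Define $\theta_l$ by $df=\sum_l\theta_l(f)\eta_l$. By Lemma \ref{lem:geom}, every chart is an example.

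Applying $\varphi^*$ to $df$ gives
\begin{equation}\label{eq:relation}
\theta_l\varphi=p\,\varphi\theta_l.
\end{equation}
Put $\delta f=(\varphi(f)-f^p)/p\in R$; this is the $p$-derivation of Joyal and Buium. Substituting $\varphi(f)=f^p+p\,\delta f$ in \eqref{eq:relation} and dividing by $p$, we find
\begin{equation}\label{eq:delta}
\theta_l(\delta f)+f^{p-1}\theta_lf=\varphi(\theta_lf).
\end{equation}
No nonzero derivation satisfies this identity with an extra power of $p$ on the right:

\begin{lem}\label{lem:vanish}
Let $Q$ be $R$ or $p^{-m}R/R$, and let $\partial:R\to Q$ be a $\W$-linear derivation. Suppose that for some $j\ge1$ and all $f\in R$,
\[
\partial(\delta f)+f^{p-1}\partial f=p^j\varphi(\partial f).
\]
Then $\partial=0$.
\end{lem}

\begin{proof}
Since the $\eta_l$ are a basis, $\partial f=\sum_l\theta_l(f)\,r_l$ for some $r_l\in Q$. By \eqref{eq:delta}, the hypothesis becomes
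\[
\sum_l\varphi(\theta_lf)\bigl(r_l-p^j\varphi(r_l)\bigr)=0\qquad(f\in R).
\]
The vectors $(\theta_lf)_l$ generate $\bigoplus_lR$ modulo $p$, because the $df$ generate $\Omega^1_{(R/p)/\W}$. By Nakayama's lemma, each standard basis vector is an $R$-linear combination of them. Applying $\varphi$ shows that it is also a combination of the vectors $(\varphi(\theta_lf))_l$. Hence $r_l=p^j\varphi(r_l)$ for each $l$. Iterating, $r_l\in\bigcap_ip^iQ=0$.
\end{proof}

\begin{prop}\label{prop:key}
The derivations $\theta_l$ commute. For all $l$ and all $k\ge0$, the operator
\[
\binom{\theta_l}{k}=\frac{\theta_l(\theta_l-1)\cdots(\theta_l-k+1)}{k!}
\]
on $R[1/p]$ preserves $R$.
\end{prop}

\begin{proof}
By \eqref{eq:relation}, the derivation $\partial=[\theta_l,\theta_{l'}]$ satisfies $\partial\varphi=p^2\varphi\partial$. Dividing by $p$ gives the hypothesis of Lemma \ref{lem:vanish} with $j=1$, so $\partial=0$.

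Now fix $\theta=\theta_l$ and write $\theta^{[k]}=\binom{\theta}{k}$. Define $E:R\to R[1/p][[z]]$ by
\[
E(f)=(1+z)^\theta f=\sum_{k\ge0}\theta^{[k]}(f)\,z^k=\sum_{i\ge0}\frac{\log(1+z)^i}{i!}\,\theta^if.
\]
By the Leibniz rule, $E$ is a ring homomorphism. Extend $\varphi$ to $R[1/p][[z]]$ by $\varphi(z)=(1+z)^p-1$, and extend $\delta$ by the same formula as before. Then $\varphi$ is a Frobenius lift on $R[[z]]$, so $\delta$ preserves $R[[z]]$. Since $\varphi(\log(1+z))=p\log(1+z)$, Equation \eqref{eq:relation} gives $E\varphi=\varphi E$. Therefore
\begin{equation}\label{eq:Edelta}
E(\delta f)=\delta(Ef).
\end{equation}

We argue by induction on $k$, the cases $k=0,1$ being clear. Let $k\ge2$, and suppose that $\theta^{[i]}$ preserves $R$ for all $i<k$. Multiplicativity of $E$ gives $\theta^{[k]}(fg)=\sum_i\theta^{[i]}(f)\theta^{[k-i]}(g)$, and the terms with $0<i<k$ lie in $R$. So $\theta^{[k]}$ induces a $\W$-linear derivation
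\[
\partial:R\longrightarrow\tfrac1{k!}R/R.
\]
We must show that $\partial=0$. Given $f\in R$, write $Ef\equiv G+cz^k\bmod z^{k+1}$, where $c=\theta^{[k]}f$ and $G\in R[z]$ has constant term $f$. Modulo $z^{k+1}$,
\[
\varphi(Ef)\equiv\varphi(G)+p^k\varphi(c)z^k,\qquad (Ef)^p\equiv G^p+pf^{p-1}cz^k,
\]
and so
\[
\delta(Ef)\equiv\delta G+\bigl(p^{k-1}\varphi(c)-f^{p-1}c\bigr)z^k.
\]
The coefficients of $\delta G$ lie in $R$. Comparing the coefficients of $z^k$ in \eqref{eq:Edelta} modulo $R$, we obtain
\[
\partial(\delta f)+f^{p-1}\partial f=p^{k-1}\varphi(\partial f).
\]
Since $k-1\ge1$, Lemma \ref{lem:vanish} gives $\partial=0$.
\end{proof}

\subsection{Continuous functions of the derivations}
Let $\mathrm{Int}(M)$ be the ring of polynomials over $\Q_p$ that map $M$ into $\Zp$. The products $\prod_l\binom{X_l}{k_l}$ form a $\Zp$-basis of it. Mahler's theorem \cite{Ma}, applied in each variable, says that its $p$-adic completion is the ring $C(M,\Zp)$ of continuous functions. In particular:
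\begin{itemize}
\item[$(*)$] A $\Zp$-linear map from $C(M,\Zp)$ to a $p$-adically separated module without $p$-torsion is determined by its values on the monomials in the $X_l$.
\end{itemize}

\begin{cor}\label{cor:calculus}
There is a unique $\Zp$-algebra homomorphism $C(M,\Zp)\to\End_\W(V)$, written $h\mapsto h(\theta)$, that sends $X_l$ to $\theta_l$.

Suppose that $\chi$ is a character and $h(\tp b\cdot X)=\chi(b)h(X)$ for all $b\in B(\Zp)$. Then $h(\theta)$ preserves $V^N$ and maps $V^N[\chi']$ to $V^N[\chi'\chi]$ for every $\chi'$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:key} to the charts. It shows that the $\theta_l$ commute on $V$ and that the $\binom{\theta_l}{k}$ preserve $V$. Substitution therefore defines a homomorphism $\mathrm{Int}(M)\to\End_\W(V)$. The target is $p$-adically complete, so this extends to $C(M,\Zp)$. Uniqueness follows from $(*)$.

By \eqref{eq:conj} and $(*)$, the operator $g\,h(\theta)\,g^{-1}$ is attached to the function $X\mapsto h(\tp g\cdot X)$. Under the stated hypothesis this gives $b\circ h(\theta)=\chi(b)\,h(\theta)\circ b$ for $b\in B(\Zp)$, which proves the last assertion.
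\end{proof}

\section{Main results on $p$-adic differential operators}\label{sec:main}

\subsection{Operators of classical weights}
For a sum-symmetric weight $\kappa$, define
\[
\Theta^\kappa=P_\kappa(\theta).
\]

\begin{thm}\label{thm:classical}
The operator $\Theta^\kappa$ has the following properties.
\begin{enumerate}
\item For every positive dominant weight $w$, we have $\Theta^\kappa\circ\Psi_w=\Psi_{w\kappa}\circ D_w^\kappa$ on the sections of $\cE_w$ over any open subset of $S$. No other differential operator on $\Ig$ has this property.
\item It preserves $V^N$, and it maps $V^N[\chi']$ to $V^N[\chi'\kappa]$ for every character $\chi'$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:geom}, $D$ acts in the canonical basis by applying $d$ to each coordinate. Under \eqref{eq:KS}, the form $\eta_l$ corresponds to the basis vector $\epsilon_l$ of $M$. So if $f$ has coordinates $\mathbf f$, then $D^ef$ has coordinates
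\[
\sum_{l_1,\dots,l_e}\theta_{l_e}\cdots\theta_{l_1}\mathbf f\otimes\epsilon_{l_1}\otimes\dots\otimes\epsilon_{l_e}.
\]
Lemma \ref{lem:cartan} now gives
\[
\Psi_{w\kappa}(D_w^\kappa f)=\sum_{l_1,\dots,l_e}\ell_\kappa\pi_\kappa(\epsilon_{l_1}\otimes\dots\otimes\epsilon_{l_e})\;\theta_{l_e}\cdots\theta_{l_1}\ell_w(\mathbf f)=P_\kappa(\theta)\Psi_w(f).
\]
For trivial $w$, this identity prescribes the operator on the functions that come from open subsets of $S$. That determines a differential operator on $\Ig$, because the layers of the tower are \'etale over $S$. Part (2) follows from \eqref{eq:highest} and Corollary \ref{cor:calculus}.
\end{proof}

\subsection{Congruences and operators of $p$-adic weights}

\begin{thm}\label{thm:cong}
Let $m\ge1$, and let $\kappa,\kappa'$ be symmetric weights whose entries are congruent modulo $p^m(p-1)$. Suppose that $\min(s_{\tau,i}(\kappa),s_{\tau,i}(\kappa'))>m$ whenever $s_{\tau,i}(\kappa)\ne s_{\tau,i}(\kappa')$. Then
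\[
\Theta^\kappa\equiv\Theta^{\kappa'}\pmod{p^{m+1}}
\]
on $V$, and hence on $V^N$.
\end{thm}

\begin{proof}
Let $s,s'$ be corresponding steps of $\kappa,\kappa'$, and let $x\in\Zp$. If $x$ is a unit, then $x^s\equiv x^{s'}\bmod p^{m+1}$ by Euler's theorem. If $p\mid x$, the same congruence holds, because either $s=s'$ or both sides vanish. By Lemma \ref{lem:minors}, $P_\kappa-P_{\kappa'}=p^{m+1}h$ with $h\in\mathrm{Int}(M)$. So $\Theta^\kappa-\Theta^{\kappa'}=p^{m+1}h(\theta)$.
\end{proof}

The hypothesis on steps combines the two conditions of \cite[Theorem 5.2.6]{EFMV}; the second of them concerns the step with $i=a_\tau$.

A \emph{symmetric $p$-adic character} is a character $\chi:T(\Zp)\to\Zp^\times$ that is a uniform limit of symmetric weights $\kappa_j$. Call the sequence $(\kappa_j)$ \emph{admissible} if each step $s_{\tau,i}(\kappa_j)$ either is eventually constant or tends to infinity. Equivalently, for each $m$, any two sufficiently late terms satisfy the hypotheses of Theorem \ref{thm:cong}. Every $\chi$ is the limit of an admissible sequence, since we may add $(p-1)p^j$ to all the steps of $\kappa_j$.

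\begin{cor}\label{cor:padic}
Let $(\kappa_j)$ be an admissible sequence with limit $\chi$. Then $P_{\kappa_j}$ converges in $C(M,\Zp)$ to a function $P_\chi$, and $\Theta^{\kappa_j}$ converges uniformly to $\Theta^\chi:=P_\chi(\theta)$. The limit depends only on $\chi$ and on which steps are eventually constant. It preserves $V^N$ and maps $V^N[\chi']$ to $V^N[\chi'\chi]$ for every character $\chi'$.
\end{cor}

\begin{proof}
On $\Zp^\times$, the functions $x^{s_{\tau,i}(\kappa_j)}$ converge uniformly to a character determined by $\chi$. If the exponents tend to infinity, these functions tend uniformly to $0$ on $p\Zp$. Otherwise the exponents stabilize, at a value determined by that character. So $P_{\kappa_j}$ converges uniformly by Lemma \ref{lem:minors}. Equation \eqref{eq:highest} passes to the limit, and Corollary \ref{cor:calculus} gives the rest.
\end{proof}

This completes the proof of Main Result \ref{MR1}.

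\subsection{The action on Serre--Tate expansions}
Let $x\in\Ig(\W)$. Let $\mathcal R_x$ be the completed local ring of $S$ at the closed point below $x$, and let $\loc_x:V\to\mathcal R_x$ be the expansion map. The Igusa structure gives a basis of the physical Tate module that corresponds to the canonical basis of $\uo$. For $l=(\tau,i,j)$, let $1+t_l\in\mathcal R_x$ be the value of the Serre--Tate pairing on the vectors that correspond to $\omega_i^{\tau+}$ and $\omega_j^{\tau-}$.

Here, and only here, we use Katz's theorem \cite[Theorems 3.7.1 and 4.3.1]{Ka81}. With his sign conventions, which are also those of \cite{EFMV}, it states that
\begin{equation}\label{eq:katz}
\eta_l=d\log(1+t_l)\quad\text{over }\mathcal R_x.
\end{equation}
The $t_l$ lie in the maximal ideal and the $\eta_l$ are a basis, so $\mathcal R_x=\W[[t_l]]_l$.

Put $\vartheta_l=(1+t_l)\,\partial/\partial t_l$. The operators $\binom{\vartheta_l}{k}=(1+t_l)^k\frac1{k!}(\partial/\partial t_l)^k$ preserve $\mathcal R_x$. So the Mahler series of $h\in C(M,\Zp)$ defines an operator $h(\vartheta)$ on $\mathcal R_x$. It is the unique $(p,t)$-adically continuous $\W$-linear operator that multiplies $(1+t)^\alpha=\prod_l(1+t_l)^{\alpha_l}$ by $h(\alpha)$, for all $\alpha\in M$ with entries in $\Z_{\ge0}$.

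\begin{thm}\label{thm:ST}
For every $h\in C(M,\Zp)$ we have $\loc_x\circ\,h(\theta)=h(\vartheta)\circ\loc_x$. In particular, for symmetric $\kappa$, the operator $\Theta^\kappa$ acts on Serre--Tate expansions by
\[
(1+t)^\alpha\longmapsto\prod_{(\tau,i)\in I}\bigl(i!\,\det(\alpha^\tau_{jk})_{j,k\le i}\bigr)^{s_{\tau,i}(\kappa)}\,(1+t)^\alpha,
\]
and $\Theta^\chi$ acts by $P_\chi(\vartheta)=\lim_jP_{\kappa_j}(\vartheta)$.
\end{thm}

\begin{proof}
Equation \eqref{eq:katz} gives $\loc_x\circ\,\theta_l=\vartheta_l\circ\loc_x$. Now apply $(*)$ and Lemma \ref{lem:minors}.
\end{proof}

\begin{rmk}\label{rmk:unique}
An element of $V$ whose expansions at all points vanish is zero. So Theorem \ref{thm:ST} characterizes $\Theta^\kappa$ and $\Theta^\chi$ among all operators on $V^N$. It is property (1) of \cite[Theorem 5.1.3 and Corollary 5.2.8]{EFMV}, and our operators are therefore the ones constructed there.

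The identity in Theorem \ref{thm:classical}(1), imposed on global sections only, determines a $\W$-linear operator on the closure of $V^N\cap\sum_w\Psi_w(H^0(S,\cE_w))[1/p]$. The uniqueness clause of \cite[Theorem 5.1.3]{EFMV} is this observation combined with the density theorem quoted there. No result in the present paper depends on density.
\end{rmk}

\section{Pullbacks and $p$-adic families of automorphic forms}\label{sec:families}

\subsection{Pullbacks}
Split the Hermitian lattice as an orthogonal sum of lattices that are self-dual at $p$, as in \cite[Section 6.1]{EFMV}. Let $G'$ be the subgroup of the unitary similitude group that preserves the summands. We mark the objects attached to $G'$ with a prime. Taking products of abelian schemes gives a map $\Ig'\to\Ig$, and so a restriction map $\res:V^N\to V'^{N'}$. We choose the canonical basis to be the concatenation of those of the summands.

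A symmetric weight of $H$ is \emph{pure} if all its nonzero entries belong to a single summand.

\begin{prop}\label{prop:pullback}
If $\kappa$ is pure, then $\res\circ\,\Theta^\kappa=\Theta'^\kappa\circ\res$.
\end{prop}

\begin{proof}
The de Rham cohomology of a product is a horizontal orthogonal sum. So $\eta^\tau_{ij}$ pulls back to the corresponding form on $\Ig'$ if $i$ and $j$ belong to the same summand, and to $0$ otherwise. In the first case $\res\circ\,\theta^\tau_{ij}=\theta'^\tau_{ij}\circ\res$. By Lemma \ref{lem:minors}, $P_\kappa$ involves only the variables of one summand and equals $P'_\kappa$.
\end{proof}

\subsection{Families for arbitrary signature}
From now on we extend scalars to the ring of integers $\cO$ of $\mathbb C_p$ and complete, keeping the notation $V$ and $V^N$. Mahler series define $h(\theta)$ for all $h\in C(M,\cO)$.

Let $M^\circ\subset M$ be the compact open set on which all the $\Delta_{\tau,i}$ are units. Define $\mathbf t:M^\circ\to T(\Zp)$ as follows. For $(\tau,i)\in I$, the $i$-th entry of $\mathbf t^{\tau+}$ is $\Delta_{\tau,i}/\Delta_{\tau,i-1}$, with $\Delta_{\tau,0}=1$; all other entries are $1$. By Lemma \ref{lem:minors},
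\begin{equation}\label{eq:torus}
P_\kappa=\kappa\circ\mathbf t\quad\text{on }M^\circ
\end{equation}
for symmetric $\kappa$. For a function $h$ on $T(\Zp)$, let $h^\circ$ be $h\circ\mathbf t$ extended by zero to $M$. Every $f\in V^N$ then gives a $V^N$-valued measure $h\mapsto h^\circ(\theta)f$ on $T(\Zp)$. For a character $\psi$ of finite order, its value on $\psi\kappa$ is $\Theta^\kappa\psi^\circ(\theta)f$.

To let an Eisenstein series vary as well, take the ambient signature to be $(a,a)$ at every place. The summands defining $G'$ may still have any signature. Let $X_p$ be the ray class group of $K$ of conductor $p^\infty$. Let $\chi$ now denote a Hecke character of $p$-power conductor and infinity type $\prod_{\sigma\in\Sigma}\sigma^{-k}(\bar\sigma/\sigma)^{\nu(\sigma)}$, with $k\ge a$, and let $\tilde\chi$ be the associated $p$-adic character of $X_p$.

We use the same three facts about signature $(a,a)$ as \cite[Section 7]{EFMV}. They concern $q$-expansions at the cusps used in \cite{Ei14}. These are indexed by $p$-integral Hermitian matrices $\beta$, which we view in $M$ through the embeddings $\tau$.
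\begin{enumerate}
\item[(E1)] An element of $V$ is divisible by $p^m$ if and only if all its $q$-expansion coefficients are \cite[Corollary 10.4]{Hi05}.
\item[(E2)] The derivation $\theta^\tau_{ij}$ multiplies the coefficient of $q^\beta$ by $\tau(\beta_{ji})$ \cite[Section 9]{Ei12}.
\item[(E3)] Let $\psi$ be a character of $T(\Zp)$ of finite order, and put $F(x,y)=\chi_p(x)\,\psi^\circ(\mathbf N_{K/K^+}(x)\,\tp y)$, where $\chi_p$ is the restriction of $\chi$ to $(\cO_K\otimes\Zp)^\times$. By \cite[Theorem 2]{Ei14}, the Eisenstein series $G_{\chi,\psi}:=G_{k,\nu,F}\in V^N$ has $\beta$-th coefficient
\[
\psi^\circ(\tp\beta)\;\mathbf N_{K^+/\Q}(\det\beta)^{k-a}\sum_yn_{\beta,y}\,\tilde\chi(y).
\]
Here $y$ runs through finitely many elements of $K$ that are units at $p$, mapped to $X_p$ through $(\cO_K\otimes\Zp)^\times$. The integers $n_{\beta,y}$ depend only on $\beta$, $y$, and the cusp.
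\end{enumerate}
Define a unit-valued function on $T(\Zp)$ by $\mathbf n(t)=\prod_\tau(\det t^{\tau+}/a!)$. Then $\mathbf n(\mathbf t(\tp\beta))=\mathbf N_{K^+/\Q}(\det\beta)$ whenever $\tp\beta\in M^\circ$.

\begin{thm}\label{thm:measure}
There is a measure $\mu_{G'}$ on $X_p\times T(\Zp)$, with values in $V'^{N'}$, such that
\[
\int\tilde\chi\,\psi\kappa\;\mathbf n^{k-a}\,d\mu_{G'}=\res\Theta^\kappa G_{\chi,\psi}
\]
for all $\chi$ and $\psi$ as above and all symmetric weights $\kappa$ of $H$. If $\kappa$ is pure, the right side equals $\Theta'^\kappa\res G_{\chi,\psi}$.
\end{thm}

\begin{proof}
As in \cite{EFMV}, we follow the method of \cite[Chapter IV]{Ka78}. To $h\in C(X_p\times T(\Zp),\cO)$ attach, at each cusp, the series
\[
\sum_{\tp\beta\in M^\circ}\ \sum_yn_{\beta,y}\,h\bigl(y,\mathbf t(\tp\beta)\bigr)\,q^\beta.
\]
Let $\mathcal C$ be the module of those $h$ for which these series are the $q$-expansions of an element $\mu(h)\in V^N$. By (E1), $\mu(h)$ is unique, $\mathcal C$ is closed, and $ph\in\mathcal C$ implies $h\in\mathcal C$. By (E2), (E3), and \eqref{eq:torus}, the function $h=\tilde\chi\psi\kappa\,\mathbf n^{k-a}$ lies in $\mathcal C$, and $\mu(h)=\Theta^\kappa G_{\chi,\psi}$.

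Fix one $\chi$, take $\kappa$ trivial, and vary $\psi$ and the finite order twists of $\chi$. We see that $\mathcal C$ contains the product of $\tilde\chi\,\mathbf n^{k-a}$ with each finite order character of $X_p\times T(\Zp)$. By Fourier inversion on finite quotients, it contains the product with each locally constant function. Since $\tilde\chi\,\mathbf n^{k-a}$ takes unit values, these products are dense, so $\mathcal C$ contains every continuous function. Put $\mu_{G'}=\res\circ\,\mu$. The last assertion is Proposition \ref{prop:pullback}.
\end{proof}

\begin{rmk}\label{rmk:factor}
The formula in \cite[Theorem 7.2.4]{EFMV} is printed without the factor $\mathbf n^{k-a}$. For each fixed $k$, that formula is satisfied by the measure $\mathbf n^{k-a}\mu_{G'}$. We display the factor, which accounts for the power of $\det\beta$ in (E3), so that a single measure serves for all $k$.
\end{rmk}

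\end{document}
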